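\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\def\e{\epsilon}
\def\R{\mathbb{R}}
\def\wstar{\stackrel{\ast}{\rightharpoonup}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\begin{document}
\title{A median formula for the modified Camassa-Holm equation\\ and its dispersive regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao, Li and Liu proved that doubly mollified peakon trajectories converge, along a subsequence, to a global $N$-peakon solution of the modified Camassa-Holm (mCH) equation. We give a short proof by symmetrization. The weak form of the cubic nonlinearity is a triple integral of the momentum, in which the test function is evaluated at the median of three points. The median is continuous across collisions, so the limit follows from dominated convergence, without a consistency estimate or strong convergence of $u_x$. The same formula gives the ODEs obeyed by the limit, and reduces the mean field limit for Radon measure data to weak-$*$ compactness. We also give brief proofs that the trajectories do not cross and that two colliding peakons stick.
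\end{abstract}

\section{Introduction}
We consider the modified Camassa-Holm (mCH) equation
\begin{align}\label{mCH}
m_t+[(u^2-u_x^2)m]_x=0,\quad m=u-u_{xx},\quad x\in\R,~~t>0,
\end{align}
with initial datum $m_0$ in the space $\mathcal{M}(\R)$ of finite signed Radon measures. Here $u=G*m$, where $G(x)=\frac12e^{-|x|}$. An $N$-peakon solution is a weak solution (Definition \ref{def:weak}) of the form
\begin{align}\label{eq:peakon}
u^N(x,t)=\sum_{i=1}^Np_iG(x-x_i(t)),\qquad m^N(t)=\sum_{i=1}^Np_i\delta_{x_i(t)},
\end{align}
with constant amplitudes $p_i$. Gui, Liu, Olver and Qu \cite{GLOQ} found that peakons in the order $x_1<\cdots<x_N$ move according to
\begin{align}\label{eq:ordered}
\dot x_j=\frac16p_j^2+\frac12\sum_{i\neq j}p_ip_je^{-|x_i-x_j|}+\sum_{i<j<k}p_ip_ke^{x_i-x_k}.
\end{align}
They can meet in finite time, and then \eqref{eq:ordered} ceases to apply.

Gao and Liu \cite{GL17} continued the solution by merging the peakons that meet. Gao, Li and Liu \cite{GLL} instead mollified the velocity twice. Their main theorem \cite[Theorem 2.1]{GLL} says that this dispersive regularization converges, along a subsequence, to a global $N$-peakon solution. The sticky construction does not give this theorem, and simulations in \cite{GLL} indicate that the limit need not be sticky. The proof in \cite{GLL} compares the mollified and unmollified momenta to show that the smoothed peakons solve \eqref{mCH} up to an error $O(\e)$. It then uses strong convergence of $u$ and $u_x$ to take the limit in each cubic term. Separate calculations give the limiting ODEs and the two-peakon dynamics. Measure data are treated by space-time BV compactness, as in \cite{GL17,GL18}.

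The purpose of this paper is to replace these arguments by one observation. For smooth, decaying $m$, the velocity factors as
\begin{align}\label{eq:factor}
(u^2-u_x^2)(x)=(u-u_x)(x)\,(u+u_x)(x)=\int_{-\infty}^xe^{y_1-x}m(y_1)\,dy_1\int_x^\infty e^{x-y_3}m(y_3)\,dy_3.
\end{align}
Thus $\int\psi\,(u^2-u_x^2)m\,dx$ is the integral of $e^{y_1-y_3}\psi(y_2)$ against $m^{\otimes3}$ over $\{y_1<y_2<y_3\}$. Averaging over the six orderings gives an integral over all of $\R^3$, with kernel
\begin{align}\label{eq:K}
K_\psi(y):=\frac16\,e^{\min y-\max y}\,\psi(\med y),\qquad y\in\R^3,
\end{align}
where $\min y\le\med y\le\max y$ are the coordinates of $y$ in increasing order. \emph{This kernel is continuous, even where the points collide.} Hence convergence of the positions is enough to pass to the limit.

Symmetrizing a weak formulation is an idea from the two-dimensional Euler equations, used by Delort \cite{Delort} and Schochet \cite{Schochet}. The factorization \eqref{eq:factor} appears in \cite[Section 2]{GL18} and \cite[Section 3.1]{GLL}, and the integral equal to $\frac16$ in \cite[Proposition 3.1]{GLL} is the case of our count of orderings in which all three particles are the same. In Section \ref{sec:meanfield} we use Arzel\`a-Ascoli for measure-valued curves in place of BV compactness, as \'O N\'araigh, Pang and Smith \cite{OPS} did for the Camassa-Holm equation. To our knowledge, the kernel \eqref{eq:K} has not been used before. A different, energy conserving notion of peakon is studied in \cite{CS,Gao}, and is not considered here.

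In Section \ref{sec:reg}, we prove two identities and deduce the main theorem; the whole proof is in Sections \ref{sec:identities} and \ref{sec:convergence}. We then identify the limiting ODEs. Section \ref{sec:limit} treats the order of the trajectories and the case $N=2$, and Section \ref{sec:meanfield} treats measure data. No result from the cited papers is assumed.

\section{Regularized peakons and their limit}\label{sec:reg}

\subsection{Dispersive regularization and the median formula}\label{sec:identities}
We first recall the setting of \cite{GLL}. Let $\rho\ge0$ be an even Schwartz function with integral one, and put $\rho_\e(x)=\e^{-1}\rho(x/\e)$ and $G^\e=\rho_\e*G$. The initial datum is
\begin{align}\label{eq:data}
m_0^N=\sum_{i=1}^Np_i\delta_{c_i},\qquad c_1<\cdots<c_N,\qquad \sum_{i=1}^N|p_i|\le M_0,
\end{align}
with arbitrary real $p_i$. The regularized trajectories solve
\begin{align}\label{eq:ODE}
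\dot x_j^\e(t)=U^{N,\e}(x_j^\e(t),t),\qquad x_j^\e(0)=c_j,\qquad j=1,\ldots,N,
\end{align}
where
\[
u^{N,\e}(x,t):=\sum_{i=1}^Np_iG^\e(x-x_i^\e(t)),\qquad U^{N,\e}:=\rho_\e*\big[(u^{N,\e})^2-(u_x^{N,\e})^2\big].
\]
All derivatives of $G^\e$ are bounded, so \eqref{eq:ODE} is a globally Lipschitz system and has a unique global solution. Since $|G|,|G'|\le\frac12$, both squares above lie in $[0,\frac14M_0^2]$. Therefore
\begin{align}\label{eq:speed}
|\dot x_j^\e|\le\tfrac14M_0^2.
\end{align}

The weak form of $\int\psi\,(u^2-u_x^2)m\,dx$ is
\[
Q(u,\psi):=\int_\R\Big[(u^3+uu_x^2)\psi-\frac13u_x^3\psi'-\frac13u^3\psi''\Big]dx,
\]
and weak solutions are defined as in \cite{GLL}.

\begin{definition}\label{def:weak}
A global weak solution of \eqref{mCH} with datum $m_0$ is a function $u\in C([0,\infty);H^1(\R))\cap L^\infty(0,\infty;W^{1,\infty}(\R))$ such that, for every $\phi\in C_c^\infty(\R\times[0,\infty))$,
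\[
\mathcal{L}(u,\phi):=\int_0^\infty\Big[\int_\R u(\phi_t-\phi_{txx})\,dx+Q(u,\phi_x)\Big]dt=-\int_\R\phi(x,0)\,dm_0.
\]
\end{definition}

The first identity says that the kernel \eqref{eq:K} represents $Q$ for every measure, with or without atoms.

\begin{lemma}[Median formula]\label{lem:median}
For $m\in\mathcal{M}(\R)$ and $\psi\in C_c^\infty(\R)$,
\[
Q(G*m,\psi)=\int_{\R^3}K_\psi\,dm^{\otimes3}.
\]
\end{lemma}
\begin{proof}
For $y\in\R^3$, put $w(x)=\prod_{l=1}^3G(x-y_l)$ and $s_l(x)=\sgn(y_l-x)$, so that $G'(x-y_l)=s_lG(x-y_l)$. Write each cubic term as a triple integral, averaging $uu_x^2$ over the three positions of the factor $u$. Fubini's theorem gives $Q(G*m,\psi)=\int\kappa\,dm^{\otimes3}$, where
\[
\kappa(y)=\frac13\int_\R w\,\big[(3+s_1s_2+s_1s_3+s_2s_3)\psi-s_1s_2s_3\psi'-\psi''\big]dx.
\]
Let $b=\med y$ and $s=s_1+s_2+s_3$. Away from the points $y_l$, we have $w'=sw$, and the sign of $s$ is $\sigma=\sgn(b-x)$. Checking the cases $|s|=3$ and $|s|=1$ shows that
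\[
3+s_1s_2+s_1s_3+s_2s_3=2\sigma s,\qquad s_1s_2s_3=s-2\sigma.
\]
So the integrand is $2\sigma(w\psi)'-(w\psi')'$. As $w\psi$ and $w\psi'$ are Lipschitz with compact support, $\kappa(y)=\frac43w(b)\psi(b)$. Finally, $w(b)=\frac18e^{\min y-\max y}$.
\end{proof}

Since $G*(\phi_t-\phi_{txx})=\phi_t$, for $u(t)=G*m(t)$ we obtain
\begin{align}\label{eq:L}
\mathcal{L}(u,\phi)=\int_0^\infty\Big[\int_\R\phi_t\,dm(t)+\int_{\R^3}K_{\phi_x(\cdot,t)}\,dm(t)^{\otimes3}\Big]dt.
\end{align}

The second identity is the counterpart of Lemma \ref{lem:median} for \eqref{eq:ODE}. For $I=(i,j,k)\in\{1,\ldots,N\}^3$, write $p_I=p_ip_jp_k$ and $x_I=(x_i,x_j,x_k)$. Let $\pi$ be the probability measure $\rho(z_1)\rho(z_2)\rho(z_3)\,dz$ on $\R^3$.

\begin{lemma}\label{lem:flux}
Fix $t\ge0$ and $\psi\in C_c^\infty(\R)$. Put $y=x_I^\e+\e z$, and let $z_*$ be the coordinate $z_l$ for which $y_l=\med y$. Then
\[
\sum_jp_j\psi(x_j^\e)\,\dot x_j^\e=\frac16\sum_Ip_I\int_{\R^3}e^{\min y-\max y}\,\psi(\med y-\e z_*)\,d\pi(z).
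\]
\end{lemma}
\begin{proof}
For $\pi$-a.e.\ $z$ the coordinates of $y$ are distinct, so $z_*$ is well defined. Apply \eqref{eq:factor} to $m=\sum_ip_i\rho_\e(\cdot-x_i^\e)$ at $x=y_2$, and integrate in $y_2$ against $\rho_\e(x_j^\e-y_2)=\rho_\e(y_2-x_j^\e)$. This gives
\begin{align}\label{eq:velocity}
\dot x_j^\e=\sum_{i,k}p_ip_k\int_{\{y_1<y_2<y_3\}}e^{y_1-y_3}\,d\pi(z).
\end{align}
Multiply by $p_j\psi(x_j^\e)=p_j\psi(y_2-\e z_2)$ and sum over $j$. The result is
\[
\sum_Ip_I\int_{\{y_1<y_2<y_3\}}e^{\min y-\max y}\,\psi(\med y-\e z_*)\,d\pi(z).
\]
Applying one permutation to the entries of both $I$ and $z$ preserves $p_I$, $\pi$ and the integrand. Hence each of the six orderings of $y$ contributes the same amount.
\end{proof}

\subsection{Convergence theorem}\label{sec:convergence}
The following is \cite[Theorem 2.1]{GLL}, which has $\frac12M_0^2$ in (i) and only the $L^1_{loc}$ convergence in (ii).

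\begin{theorem}\label{thm:main}
Let $m_0^N$ be as in \eqref{eq:data} and let $x_j^\e$ solve \eqref{eq:ODE}. Every sequence $\e\to0$ has a subsequence with the following properties.

(i). For every $T>0$, each $x_j^\e$ converges in $C([0,T])$. The limit $x_j$ is Lipschitz on $[0,\infty)$, and $|\dot x_j|\le\frac14M_0^2$ a.e.

(ii). Define $u^N$ by \eqref{eq:peakon}. Then $u^{N,\e}\to u^N$ in $C([0,T];H^1(\R))$ for every $T>0$. In particular, $u^{N,\e}\to u^N$ and $u_x^{N,\e}\to u_x^N$ in $L^1_{loc}(\R\times[0,\infty))$.

(iii). $u^N$ is a global weak solution of \eqref{mCH} with datum $m_0^N$.
\end{theorem}
\begin{proof}
(i). This follows from \eqref{eq:speed} and the Arzel\`a-Ascoli theorem.

(ii). Since $G\in H^1(\R)$,
\[
\|G^\e(\cdot-a)-G(\cdot-b)\|_{H^1}\le\|G^\e-G\|_{H^1}+\|G(\cdot-a+b)-G\|_{H^1}\to0
\]
as $\e\to0$ and $a-b\to0$. Now use (i).

(iii). The required regularity follows from (ii) and $|u^N|,|u_x^N|\le\frac12M_0$. Let $\phi$ be a test function. The chain rule and Lemma \ref{lem:flux} give
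\begin{align*}
-\int_\R\phi(x,0)\,dm_0^N&=\int_0^\infty\frac{d}{dt}\sum_jp_j\phi(x_j^\e,t)\,dt\\
&=\int_0^\infty\Big[\sum_jp_j\phi_t(x_j^\e,t)+\frac16\sum_Ip_I\int_{\R^3}e^{\min y-\max y}\phi_x(\med y-\e z_*,t)\,d\pi(z)\Big]dt.
\end{align*}
For fixed $(t,z)$, we have $y\to x_I(t)$ and $|\e z_*|\le\e|z|\to0$. The functions $\min$, $\med$ and $\max$ are continuous, and the integrands are uniformly bounded and vanish for large $t$. By dominated convergence,
\[
-\int_\R\phi(x,0)\,dm_0^N=\int_0^\infty\Big[\sum_jp_j\phi_t(x_j,t)+\sum_Ip_IK_{\phi_x(\cdot,t)}(x_I)\Big]dt.
\]
By \eqref{eq:L}, the right side is $\mathcal{L}(u^N,\phi)$.
\end{proof}

\subsection{The limiting system of ODEs}
We now read off the speeds from the median formula. For positions $x_1,\ldots,x_N$, not necessarily distinct, set
\[
P_j=\sum_{i:\,x_i=x_j}p_i,\qquad A_j=\sum_{i:\,x_i<x_j}p_ie^{x_i-x_j},\qquad B_j=\sum_{i:\,x_i>x_j}p_ie^{x_j-x_i},
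\]
and
\begin{align}\label{eq:V}
V_j=\frac16P_j^2+\frac12P_j(A_j+B_j)+A_jB_j.
\end{align}

\begin{proposition}\label{prop:ODE}
Let $x_1,\ldots,x_N$ be Lipschitz on $[0,\infty)$ with $x_j(0)=c_j$. Then \eqref{eq:peakon} is a global weak solution with datum $m_0^N$ if and only if $P_j(\dot x_j-V_j)=0$ for every $j$ and a.e.\ $t$.
\end{proposition}
\begin{proof}
A triple with median $x_j$ has three points at $x_j$, or two at $x_j$ and one elsewhere, or one at $x_j$ and one on each side. These types contribute $P_j^3$, $3P_j^2(A_j+B_j)$ and $6P_jA_jB_j$ to $\sum_Ip_Ie^{\min x_I-\max x_I}$. Hence $\sum_Ip_IK_\psi(x_I)=\sum_jp_jV_j\psi(x_j)$. By \eqref{eq:L} and the chain rule,
\[
\mathcal{L}(u^N,\phi)+\int_\R\phi(x,0)\,dm_0^N=\int_0^\infty\sum_jp_j(V_j-\dot x_j)\phi_x(x_j,t)\,dt.
\]
Since $\dot x_i=\dot x_j$ a.e.\ on $\{x_i=x_j\}$, the integrand is a.e.\ the sum of $P_j(V_j-\dot x_j)\phi_x(x_j,t)$ over the distinct positions. This proves sufficiency. For necessity, take $\phi=\eta(t)x^n$ near the trajectories, with $\eta\in C_c^\infty(0,\infty)$ and $1\le n\le N$. For a.e.\ $t$, the numbers $P_j(V_j-\dot x_j)$ then solve a homogeneous Vandermonde system with distinct nodes, so they vanish.
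\end{proof}

\begin{remark}
For ordered distinct positions, \eqref{eq:V} is the right side of \eqref{eq:ordered}. In general
\[
V_j=\tfrac14(A_j+P_j+B_j)^2-\tfrac14(B_j-A_j)^2-\tfrac1{12}P_j^2,
\]
which is the vector field obtained in \cite[Proposition 2.2]{GLL} by letting $\e\to0$ at fixed positions. By Proposition \ref{prop:ODE}, the trajectories in Theorem \ref{thm:main} follow this field at a.e.\ time at which $P_j\neq0$.
\end{remark}

\section{Properties of the limiting peakon solutions}\label{sec:limit}
In this section we recover \cite[Theorems 3.1 and 3.2]{GLL}. The functions $x_j$ are any limits given by Theorem \ref{thm:main}.

\subsection{Absence of collisions for $\e>0$}
\begin{theorem}\label{thm:order}
For all $t\ge0$, we have $x_1^\e(t)<\cdots<x_N^\e(t)$, and hence $x_1(t)\le\cdots\le x_N(t)$.
\end{theorem}
\begin{proof}
Once \eqref{eq:ODE} is solved, all the $x_j^\e$ are integral curves of the same scalar equation $\dot x=U^{N,\e}(x,t)$. Its right side is Lipschitz in $x$, uniformly in $t$. By uniqueness, distinct integral curves never meet.
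\end{proof}

\subsection{Two peakons}
\begin{theorem}
Let $N=2$ and $\gamma:=\frac16(p_1^2-p_2^2)>0$. Then $x_1(t)=x_2(t)$ for $t\ge T_*:=(c_2-c_1)/\gamma$, and the common speed after $T_*$ is $\frac16(p_1+p_2)^2$.
\end{theorem}
\begin{proof}
Let $S=x_2-x_1\ge0$. Since $\pi\{z_1<z_2<z_3\}=\frac16$ and $\pi\{z_1<z_2\}=\pi\{z_2<z_3\}=\frac12$, formula \eqref{eq:velocity} gives
\[
\dot x_j^\e(t)\to\tfrac16p_j^2+\tfrac12p_1p_2e^{-S(t)}\quad\textrm{whenever }S(t)>0.
\]
By bounded convergence, $S$ has slope $-\gamma$ on every interval where it is positive. It therefore reaches zero at $T_*$ and cannot become positive again. As $p_1+p_2\ne0$, Proposition \ref{prop:ODE} gives the common speed.
\end{proof}

\section{Mean field limit}\label{sec:meanfield}
Let $m_0\in\mathcal{M}(\R)=C_0(\R)^*$ and $M_0=|m_0|(\R)$. Choose data $m_0^N$ of the form \eqref{eq:data} with $m_0^N\wstar m_0$. For example, if $m_0$ is supported in $(-L,L)$, cut this interval into $N$ equal cells and move the mass of each cell to its midpoint. For unbounded support, do the same on $(-\sqrt N,\sqrt N)$. Let $u^N$ and $m^N$ be the solutions given by Theorem \ref{thm:main}. The next theorem and remark contain \cite[Proposition 4.1 and Theorem 4.1]{GLL}.

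\begin{theorem}\label{thm:meanfield}
There are measures $m(t)$ with $|m(t)|(\R)\le M_0$ such that the following holds along a subsequence.

(i). $m^N(t)\wstar m(t)$ for every $t\ge0$, and $m^N\wstar m$ in $\mathcal{M}(\R\times[0,T))$ for every $T>0$.

(ii). $u(t)=G*m(t)$ is a global weak solution of \eqref{mCH} with datum $m_0$.

(iii). $u^N\to u$ and $u_x^N\to u_x$ in $L^1_{loc}(\R\times[0,\infty))$.
\end{theorem}
\begin{proof}
(i). For Lipschitz $f\in C_0(\R)$, Theorem \ref{thm:main} (i) gives
\begin{align}\label{eq:lip}
\Big|\int_\R f\,d\big(m^N(t)-m^N(\tau)\big)\Big|\le\tfrac14M_0^3\Lip(f)\,|t-\tau|.
\end{align}
Apply Arzel\`a-Ascoli and a diagonal argument to $t\mapsto\int f\,dm^N(t)$, for a countable set of such $f$ dense in $C_0(\R)$. Since $|m^N(t)|(\R)\le M_0$, this gives $m^N(t)\wstar m(t)$ for every $t$, and $m$ also satisfies \eqref{eq:lip}. The space-time convergence follows by dominated convergence.

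(ii). For $\psi\in C_c^\infty(\R)$ we have $K_\psi\in C_0(\R^3)$, because $\max y-\min y\to\infty$ when $|y|\to\infty$ with $\med y$ bounded. Products $f_1(y_1)f_2(y_2)f_3(y_3)$ with $f_l\in C_0(\R)$ span a dense subspace of $C_0(\R^3)$, so $m^N(t)^{\otimes3}\wstar m(t)^{\otimes3}$. By \eqref{eq:L} and dominated convergence,
\[
\mathcal{L}(u,\phi)=\lim_{N\to\infty}\mathcal{L}(u^N,\phi)=-\int_\R\phi(x,0)\,dm_0.
\]
It remains to check the regularity. Clearly $|u|,|u_x|\le\frac12M_0$. For $\nu\in\mathcal{M}(\R)$, the function $v=G*\nu$ lies in $H^1(\R)$ and satisfies
\begin{align}\label{eq:H1}
\int_\R(vg+v_xg_x)\,dx=\int_\R g\,d\nu,\qquad g\in H^1(\R).
\end{align}
Take $\nu=m(t)-m(\tau)$ and $g=v$. Since $\Lip(v)\le M_0$, \eqref{eq:lip} yields $\|u(t)-u(\tau)\|_{H^1}^2\le\frac14M_0^4|t-\tau|$.

(iii). Fix $t$, and take $\nu=m^N(t)-m(t)$ and $v=G*\nu$. By (i), $v\to0$ pointwise. As $|v_x|\le M_0$, the convergence is locally uniform. For $0\le\chi\in C_c^\infty(\R)$, \eqref{eq:H1} with $g=\chi v$ gives
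\[
\int_\R\chi(v^2+v_x^2)\,dx=\int_\R\chi v\,d\nu-\int_\R\chi'vv_x\,dx\to0.
\]
Bounded convergence in $t$ completes the proof.
\end{proof}

\begin{remark}
The BV and support bounds were not needed above, but they follow directly. The total variations of $G$ and $G'$ are $1$ and $2$, so those of $u(t)$ and $u_x(t)$ are at most $M_0$ and $2M_0$. Taking $f=G*g$ and $f=G'*g$ in \eqref{eq:lip}, with $g\in C_c(\R)$ and $|g|\le1$, gives
\[
\|u(t)-u(\tau)\|_{L^1}\le\tfrac14M_0^3|t-\tau|,\qquad \|u_x(t)-u_x(\tau)\|_{L^1}\le\tfrac12M_0^3|t-\tau|.
\]
Hence $u,u_x\in BV(\R\times[0,T))$. The same bounds hold for $u^N$.

Suppose that $m_0$ is supported in $(-L,L)$ and that $m_0^N$ is the midpoint approximation. Then $m_0^N$ is supported in $[-L',L']$ for some $L'<L$ and all large $N$. By the speed bound, $m^N(t)$ and $m(t)$ are supported in $\{|x|\le L'+\frac14M_0^2t\}$. It follows that $m(t)(\R)=m_0(\R)$. If also $m_0\ge0$, then all $p_i\ge0$, and so $m(t)\ge0$.
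\end{remark}

\end{document}
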